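\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\aest}{\mathbf{A}}
\newcommand{\xest}{\mathbf{X}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algB}{\mathcal{B}}
\newcommand{\algE}{\mathcal{E}}
\newcommand{\algM}{\mathcal{M}}
\newcommand{\algQ}{\mathcal{Q}}
\newcommand{\algS}{\mathcal{S}}
\newcommand{\varU}{\mathsf{U}}
\newcommand{\varV}{\mathsf{V}}
\newcommand{\varW}{\mathsf{W}}
\newcommand{\csp}{\operatorname{CSP}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\SDJ}{\mathrm{SD}(\vee)}

\begin{document}

\title[Conservative $\SDJ$ varieties have bounded width]
{Finitely generated conservative $\SDJ$ varieties have bounded width}
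\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all algebras, finite or infinite, in the variety generated by a
finite conservative algebra have bounded width if and only if the variety is
congruence join-semidistributive. The same holds for every finite idempotent
algebra whose simple sections are conservative or have a near-unanimity term.
For these varieties this settles the infinite version of the Larose--Z\'adori
problem. The answer differs from the finite one, where the dividing line is
meet-semidistributivity.
\end{abstract}

\maketitle

\section{Introduction}

The identities satisfied by the polymorphisms of a relational structure
$\aest$ say a great deal about its constraint satisfaction problem
$\csp(\aest)$, the problem of deciding whether a given finite structure maps
homomorphically to $\aest$. The most widely used method for such problems is
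local consistency. One lists the partial solutions on small sets of variables,
and discards those that cannot be extended until nothing changes. If a
nonempty outcome always guarantees a solution, then $\aest$ is said to have
bounded width \cite{FV}. One would like to know which algebraic conditions
force this to happen.

For finite structures the answer is known. Larose and Z\'adori \cite{LZ}
showed that a finite idempotent algebra of bounded width generates a variety
omitting the Hobby--McKenzie types $\mathbf 1$ and $\mathbf 2$, that is, a
congruence meet-semidistributive variety, and they conjectured the converse.
It was proved for CD(3) by Kiss and Valeriote \cite{KV}, for CD(4) by
Carvalho, Dalmau, Markovi\'c and Mar\'oti \cite{CDMM}, and for all congruence
distributive varieties by Barto and Kozik \cite{BKcd}. The full conjecture
was confirmed by Barto and Kozik \cite{BK} and by Bulatov \cite{Bbw}, and was
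later sharpened in \cite{Barto,Kozik}.

These proofs shrink the domains of the variables step by step, and they end
because the domains are finite. But the variety generated by a finite algebra
also has infinite members, and for these the theorem is false. Semilattices
are congruence meet-semidistributive, and yet Bodirsky and K\'ara \cite{BoKa}
showed that the relation $x>\min(y,z)$ on the rationals, which is preserved by
$\min$, does not have bounded width. On the positive side, a near-unanimity
term gives bounded width over any domain \cite{BP,Bergman,FV}; see \cite{BKTV}
for a refinement. Wrona \cite{Wrona} and Nagy, Pinsker and Wrona \cite{NPW}
obtained bounded width from J\'onsson-type operations for certain classes of
$\omega$-categorical structures.

In this paper we ask when \emph{every} member of a finitely generated
idempotent variety has bounded width. The example above shows that type
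$\mathbf 5$ has to be omitted as well, which makes the variety congruence
join-semidistributive. We prove that this is sufficient when the generating
algebras are conservative, and more generally when each of their simple
sections is conservative or has a near-unanimity term. Nothing is assumed
about the infinite structures other than their polymorphisms, and the
varieties need not be congruence distributive. We expect the same answer for
all finite idempotent algebras, but we have not been able to prove this.

\section{Preliminaries}

\subsection{Constraint satisfaction problems and bounded width}

All relational structures have a finite vocabulary. The template $\aest$ may
be infinite, while an instance $\xest$ of $\csp(\aest)$ is always finite. We
write $[r]$ for $\{1,\dots,r\}$, and $\Inv(\algA)$ for the set of subuniverses
of finite powers of an algebra $\algA$.

\begin{definition}
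A \emph{$K$-strategy} for $\xest$ and $\aest$ is a nonempty set of partial
homomorphisms from $\xest$ to $\aest$, with domains of size at most $K$, which
is closed under restrictions and in which each map with fewer than $K$ points
in its domain extends to any further point. The structure $\aest$ has
\emph{bounded width} if, for some $K$, every $\xest$ with a $K$-strategy is
homomorphic to $\aest$. An algebra $\algA$ has \emph{bounded width} if every
structure with relations in $\Inv(\algA)$ does.
\end{definition}

\begin{definition}
A \emph{$K$-system} over $\algA$ on a finite set $X$ is a family $H$ of
nonempty subuniverses $H_I\le\algA^I$, for $I\subseteq X$ with $|I|\le K$,
such that $\pr_I H_J=H_I$ whenever $I\subseteq J$. A \emph{solution on}
$J\subseteq X$ is a map $f\in A^J$ with $f|_I\in H_I$ for all $I\subseteq J$
of size at most $K$. A \emph{solution} is a solution on $X$.
\end{definition}

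Suppose that the relations of $\aest$ are in $\Inv(\algA)$ and have arity at
most $K$. If there is a $K$-strategy for $\xest$ and $\aest$, then its closure
under the operations of $\algA$ is a $K$-system, and the solutions of this
system are homomorphisms. Thus $\algA$ has bounded width if, for all large
$K$, every $K$-system over $\algA$ has a solution.

\subsection{Congruence join-semidistributive algebras}

All algebras in this paper are idempotent, so congruence classes are
subuniverses. An algebra is \emph{conservative} if all its subsets are
subuniverses. A \emph{section} is a homomorphic image of a subalgebra. We
write $\varV(\algB)$ for the variety generated by $\algB$. A variety is
$\SDJ$ if the congruence lattices of its members satisfy
\[
\alpha\vee\beta=\alpha\vee\gamma\quad\Longrightarrow\quad
\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma).
\]
A locally finite variety is $\SDJ$ if and only if it omits types $\mathbf 1$,
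$\mathbf 2$ and $\mathbf 5$ (see \cite[Theorem 9.11]{HM} and \cite{Kearnes}).

We shall use the following known results. In each of them $\algB$ is a finite
idempotent algebra.

\begin{itemize}
\item[(F1)] If $\algB$ has bounded width, then $\varV(\algB)$ omits types
$\mathbf 1$ and $\mathbf 2$ \cite{LZ}.

\item[(F2)] If $\varV(\algB)$ omits types $\mathbf 1$ and $\mathbf 2$ but not
type $\mathbf 5$, then some section of $\algB$ is term equivalent to the
two-element semilattice \cite{Valeriote,Szendrei}.

\item[(F3)] The structure $(\mathbb Q;\{(x,y,z):x>\min(y,z)\})$ does not have
bounded width \cite{BoKa}.

\item[(F4)] If an algebra has a $(k+1)$-ary near-unanimity term, then a
subuniverse of one of its finite powers contains every tuple whose projections
to at most $k$ coordinates lie in the corresponding projections of the
subuniverse \cite{BP}.

\item[(F5)] Let $\varV(\algB)$ omit types $\mathbf 1$ and $\mathbf 2$, and
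consider a finite set of constraints whose relations are subdirect subuniverses
of powers of $\algB$. A \emph{closed path} is a sequence
$v_0,C_1,v_1,\dots,C_p,v_p=v_0$ in which $v_{t-1}$ and $v_t$ are variables of
the constraint $C_t$. Suppose that for every closed path and every $b\in B$
there are $b=b_0,b_1,\dots,b_p=b$ such that each $(b_{t-1},b_t)$ lies in the
projection of $C_t$ to $(v_{t-1},v_t)$. Then the constraints have a common
solution. This is Kozik's theorem on singleton linear arc consistency
\cite{Kozik}.
\end{itemize}

\section{Main Theorem}

We obtain bounded width through the following property of relations.

\begin{definition}
A relation $R\subseteq Q^r$ is \emph{$k$-reflexive} if for every $y\in Q$ and
every $S\subseteq[r]$ with $|S|\le k$ there is $\sigma\in R$ with $\sigma_j=y$
for all $j\in S$. A variety has the \emph{constant tuple property} $\CT(k)$ if,
for each of its members $\algQ$ and each $r$, every $k$-reflexive
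$R\le\algQ^r$ contains a constant tuple.
\end{definition}

Clearly $\CT(k)$ implies $\CT(k+1)$. The property is a relative of Valeriote's
intersection property \cite{Valeriote}.

\begin{theorem}\label{the:main}
Let $\varV$ be generated by finitely many finite idempotent algebras, all of
whose simple sections are conservative or have a near-unanimity term. The
following are equivalent.
\begin{enumerate}
\item Every algebra in $\varV$, finite or infinite, has bounded width.
\item $\varV$ is $\SDJ$.
\item $\varV$ has $\CT(k)$ for some $k$.
\end{enumerate}
\end{theorem}

Sections of conservative algebras are conservative, so the theorem applies to
every finite conservative algebra. The implication from (3) to (1) holds with
no assumption on the variety.

\begin{theorem}\label{the:ct}
If a variety has $\CT(k)$ and $K>k$, then every $K$-system over any of its
members has a solution.
\end{theorem}

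For an example, let
\[
\algS=(\{0,1\};\ x\wedge(y\vee z),\ x\wedge y\wedge z),\qquad
\algM=(\{0,1\};\ x,\ \operatorname{maj}(x,y,z)).
\]
Each generates an $\SDJ$ variety, and hence so do the two together \cite{FM}.
By Theorem~\ref{the:main} all members of this join have bounded width. The
join is not congruence distributive. Indeed,
$\{(q,u,v):q=0\text{ or }u=v\}$ is a subuniverse of
$\algS\times\algM\times\algM$. Applying J\'onsson terms $p_i$ to $(1,0,0)$,
$(0,0,1)$ and $(1,1,1)$ would give $p_i(0,0,1)=p_i(0,1,1)$ in $\algM$ for all
$i$, and so $0=1$.

By \cite{BD}, if the relations of an $\omega$-categorical structure are
invariant under an algebra in one of the $\SDJ$ varieties of
Theorem~\ref{the:main}, then its CSP is solved by Datalog, and hence in
polynomial time. There is also a consequence for finite algebras: the number
of rounds of the consistency algorithm can be bounded independently of the
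size of the domain (Corollary~\ref{cor:rounds}).

We note two limitations. First, our $k$ depends on the variety, and we do not
show that $(2,3)$-consistency suffices. Second, (2) does not imply (3) for
arbitrary varieties. The operation
$d(x,y,z)=\frac12(x+\operatorname{median}(x,y,z))$ on $\mathbb Q$ generates a
congruence distributive variety, since $d(x,y,z)$ and $d(z,y,x)$ are directed
J\'onsson terms. It is monotone, and strictly so in $x$, so it preserves the
set of nonconstant tuples of length $k+2$ whose first entry is largest. This
relation is $k$-reflexive.

Section~\ref{sec:relations} establishes the constant tuple property, and
Section~\ref{sec:proof} derives the two theorems.

\section{The structure of relations}\label{sec:relations}

We first describe the witnesses of $k$-reflexivity by a tree. The hypergraph
$T(r,k,d)$ has a root, of depth $0$. For each node $u$ of depth less than $d$
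and each nonempty $S\subseteq[r]$ with $|S|\le k$, it has an \emph{edge}: an
$r$-tuple with $u$ at the positions in $S$ and distinct new nodes, children of
$u$, at the other positions. We allow $d=\infty$. A \emph{realization} in
$R\subseteq Q^r$ is a map from the nodes to $Q$ that sends every edge into
$R$. If $R$ is $k$-reflexive, a realization can be built from the root
downwards.

\begin{lemma}\label{le:hold}
If $R\le\algQ^r$ is $(k+m)$-reflexive and $d$ is finite, then the realizations
of $T(r,k,d)$ in $R$ form an $m$-reflexive subuniverse of a finite power of
$\algQ$.
\end{lemma}

\begin{proof}
They clearly form a subuniverse. Given $y\in Q$ and at most $m$ nodes, mark
these nodes and their ancestors. We build a realization from the root
downwards, giving the value $y$ to all marked nodes. An edge issuing from a
marked node contains at most $m$ marked children, so $y$ is prescribed in at
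most $k+m$ of its positions. An edge issuing from an unmarked node contains no
marked node. In both cases $R$ has a suitable tuple.
\end{proof}

The next lemma is the usual passage between relations and terms, as in the
theory of loop conditions \cite{Olsak}.

\begin{lemma}\label{le:term}
For a variety $\varW$ the following are equivalent.
\begin{enumerate}
\item $\varW$ has $\CT(k)$.
\item Every $k$-reflexive subuniverse of a finite power of a free algebra of
$\varW$ contains a constant tuple.
\item For every $r$ there are a finite $d$ and a term $t$, with one variable
for each edge of $T(r,k,d)$, such that for every map from the nodes to a member
of $\varW$, applying $t$ to the images of the edges gives a constant tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
Trivially (1) implies (2). Assume (2). In the free algebra on the nodes of
$T(r,k,\infty)$, let $R$ be the relation generated by the edges. If
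$y=p(u_1,\dots,u_n)$ for a term $p$ and nodes $u_i$, then applying $p$ to the
$S$-edges of $u_1,\dots,u_n$ gives a tuple with $y$ at all positions in $S$.
Thus $R$ is $k$-reflexive and has a constant tuple. This tuple is the value of
a term on finitely many edges, and (3) follows by freeness. To get (1) from
(3), apply $t$ to the edges of a realization.
\end{proof}

Several Mal'cev conditions are known to be preserved by Mal'cev products of
idempotent varieties \cite{CCV,FM}. The same is true of ours.

\begin{lemma}\label{le:product}
Let $\varU$ have $\CT(m)$ and let $\varW$ have $\CT(k)$. Consider the class of
algebras having a congruence whose quotient is in $\varU$ and whose classes are
in $\varW$. The variety generated by this class has $\CT(k+m)$. In particular,
so does the join of $\varU$ and $\varW$.
\end{lemma}

\begin{proof}
The class contains $\varU$ and $\varW$. It is closed under subalgebras and
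products, so it contains the free algebras of the variety it generates. By
Lemma~\ref{le:term} it is enough to consider a $(k+m)$-reflexive
$R\le\algQ^r$, where $\algQ$ has a congruence $\theta$ as described.

Take $d$ and $t$ from Lemma~\ref{le:term} for $\varW$. By Lemma~\ref{le:hold}
the realizations of $T(r,k,d)$ in $R$ form an $m$-reflexive relation. Its image
modulo $\theta$ is also $m$-reflexive, and so contains a constant tuple. Hence
some realization takes all its values in one $\theta$-class. Applying $t$ to
its edges gives a constant tuple of $R$.
\end{proof}

For the rest of this section $\algA$ is a finite conservative algebra with at
least two elements, and $\varV(\algA)$ is $\SDJ$. Following Bulatov
\cite{Bcons}, we record the behaviour of terms on pairs by digraphs. For a
binary term $f$, let $\Gamma(f)$ be the digraph on $A$ with an arc $a\to b$
whenever $a\ne b$ and $f(a,b)=b$. Since $\algA$ is conservative,
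\begin{equation}\label{eq:union}
\Gamma\bigl(f'(f(x,y),y)\bigr)=\Gamma(f)\cup\Gamma(f').
\end{equation}
A word $z_1\cdots z_p$ over $A$ \emph{acts through} $f$ as the map
$a\mapsto f(\cdots f(f(a,z_1),z_2)\cdots,z_p)$.

\begin{observation}\label{ob:path}
Let $a_0\to a_1\to\dots\to a_p$ be a path in $\Gamma(f)$. Acting through $f$,
the word $a_1\cdots a_p$ sends $a_0$ to $a_p$, and it sends every other element
either to itself or to $a_p$.
\end{observation}

Indeed, an element that is moved by one of the letters follows the path from
then on.

Call $f$ \emph{separating} if $\Gamma(f)$ is a disjoint union of at least two
strongly connected digraphs. The first projection is separating. Fix a
separating term $g$ for which $\Gamma(g)$ is maximal under inclusion, and call
the components of $\Gamma(g)$ \emph{cells}. Note that $g(a,z)$ always lies in
the cell of $a$. Repeated use of Observation~\ref{ob:path} shows that, for any
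choice of one representative in each cell, some word acting through $g$ sends
every element to the representative of its cell.

\begin{lemma}\label{le:s}
There is a ternary term $s$ with the following properties.
\begin{enumerate}
\item If $a,z\in A$ and $e$ is $s(a,z,a)$ or $s(a,a,z)$, then $g(a,e)=e$. In
particular, $e$ lies in the cell of $a$.
\item There are $a$ and $b$ in different cells with $s(a,b,b)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of ordered pairs of elements from different cells, and let
$\bar a,\bar b\in A^P$ be the two projections. Let $\algE$ be the subalgebra of
$(\algA^P)^3$ generated by
\[
(\bar a,\bar a,\bar a),\qquad(\bar b,\bar b,\bar a),\qquad
(\bar b,\bar a,\bar b),
\]
and let $\eta_1,\eta_2,\eta_3$ be its projection kernels. The join of any two
of them relates all three generators, so by idempotence it is the total
congruence $1$. By join-semidistributivity,
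$\eta_1\vee(\eta_2\wedge\eta_3)=1$, and likewise with the indices permuted.
Put
\[
\theta=(\eta_1\wedge\eta_2)\vee(\eta_1\wedge\eta_3)\vee(\eta_2\wedge\eta_3).
\]
Then $\theta\vee\eta_i=1$ for each $i$, and therefore
$\theta=\theta\vee(\eta_1\wedge\eta_2\wedge\eta_3)=1$. So some element of
$\algE$ differs from $(\bar a,\bar a,\bar a)$ in exactly one of its three
entries. It has the form
$(d(\bar a,\bar b,\bar b),d(\bar a,\bar b,\bar a),d(\bar a,\bar a,\bar b))$
for a term $d$.

If it differs in the first entry, put $s=d$. Otherwise, exchanging the last two
variables of $d$ if necessary, we may assume that it differs in the third, and
we put $s(x,y,z)=d(x,d(x,y,z),z)$. In this case, for $(a,b)\in P$ we have
$d(a,b,b)=d(a,b,a)=a$. This gives $s(a,b,a)=a$ and $s(a,b,b)=d(a,a,b)$, and it
gives $s(a,a,b)=a$ for either value of $d(a,a,b)$.

In both cases (2) holds, and $s(a,b,a)=s(a,a,b)=a$ for all $(a,b)\in P$. Hence
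the arcs of $\Gamma(s(x,y,x))$ and $\Gamma(s(x,x,y))$ lie inside cells. By
\eqref{eq:union} and the maximality of $\Gamma(g)$ they are arcs of
$\Gamma(g)$, which proves (1).
\end{proof}

Put $h(x,y)=s(g(x,y),y,y)$. By \eqref{eq:union}, the arcs of $\Gamma(h)$
between different cells are the pairs $(a,b)$ from different cells with
$s(a,b,b)=b$. Moreover $\Gamma(h)$ properly contains $\Gamma(g)$, so $h$ is not
separating.

We come to the main technical step. Let $\algQ\le\algA^\Omega$, where $\Omega$
may be infinite, and let $R\le\algQ^r$ be $2$-reflexive. We call the elements
of $[r]$ \emph{positions} and those of $\Omega$ \emph{coordinates}. Let
$\rho\in R$, and let $Y\subseteq Q$ be a finite set containing
$\rho_1,\dots,\rho_r$. A coordinate $\omega$ is \emph{active} if
$\{y(\omega):y\in Y\}=A$, and \emph{frozen} otherwise. We assume that
\begin{equation}\label{eq:frozen}
\rho_1(\omega)=\dots=\rho_r(\omega)\quad\text{for every frozen }\omega .
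\end{equation}
Two active coordinates are of the same \emph{kind} if every member of $Y$ takes
the same value at both. There are finitely many kinds.

Let $C(\omega)$ be the least union of cells that contains
$\rho_1(\omega),\dots,\rho_r(\omega)$ and is closed under the following rule:
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{if $a,a'\in C(\omega)$ lie in different cells and $z\in A$,}\\
\text{then $s(a,z,a')\in C(\omega)$ and $s(a,a',z)\in C(\omega)$.}
\end{gathered}
\end{equation}
By Lemma~\ref{le:s}(1), the conclusion of \eqref{eq:rule} also holds when
$a=a'\in C(\omega)$. Call $\omega$ \emph{full} if $C(\omega)=A$. For frozen
$\omega$ the set $C(\omega)$ is a single cell, so the full coordinates are
active, and they form a union of kinds. A tuple $\sigma\in R$ is
\emph{confined} if $\sigma_j(\omega)\in C(\omega)$ for all $j$ and $\omega$.

The next lemma allows us to change $\rho$ at full coordinates while keeping
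control of all the other coordinates. The induction in its last step is that
of Baker and Pixley \cite{BP}, and $s$ is used much as the first J\'onsson term
is used in the ideal reductions of \cite{KV,CDMM}.

\begin{lemma}\label{le:confine}
Let $i$ be a position, let $\omega_0$ be a full coordinate, and let $\Omega_0$
be its kind. If $b$ is reachable from $\rho_i(\omega_0)$ in $\Gamma(h)$, then
there is a confined $\sigma\in R$ with $\sigma_i(\omega)=b$ for all
$\omega\in\Omega_0$.
\end{lemma}

\begin{proof}
A \emph{push} is a composition of maps $R\to R$ of the form
$\sigma\mapsto g(\sigma,\zeta)$ with $\zeta\in R$. A push keeps every value
$\sigma_j(\omega)$ in its cell, and if two tuples agree at $(j,\omega)$ then so
do their images.

Fix a position $j$, a kind, and a representative of each cell. Every letter of
$A$ is the value, on the given kind, of some $y\in Y$, and $y=\zeta_j$ for some
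$\zeta\in R$. So there is a push which, at position $j$ and all coordinates of
that kind, sends each value to the representative of its cell. We call it a
\emph{normalizing push}. Composing normalizing pushes for all positions and
kinds, we get a push $\pi_0$ with the following property: if $\omega$ is active
and two tuples have values in the same cell at $(j,\omega)$, then their images
under $\pi_0$ agree at $(j,\omega)$.

A \emph{reference} is an image of $\rho$ under a push. References are confined.
For $J\subseteq[r]$, a tuple $\sigma\in R$ is \emph{$J$-good} for a reference
$\alpha$ if, for all $j\in J$,
\[
\sigma_j(\omega)\in C(\omega)\ \text{ for all }\omega,
\qquad\text{and}\qquad
\sigma_j(\omega)=\alpha_j(\omega)\ \text{ for all frozen }\omega .
\]
If so, then $\pi(\sigma)$ is $J$-good for $\pi(\alpha)$ for every push $\pi$.
An element $a\in A$ is \emph{$J$-attainable} if for every reference $\alpha$
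there are a push $\pi$ and a tuple $\sigma$, $J$-good for $\pi(\alpha)$, such
that $\sigma_i(\omega)$ lies in the cell of $a$ for all $\omega\in\Omega_0$.
This depends only on the cell of $a$. Every element is $\emptyset$-attainable,
because $\omega_0$ is active. The element $\rho_i(\omega_0)$ is
$[r]$-attainable, as is witnessed by $\sigma=\alpha$.

\medskip
\noindent\emph{Claim.} Let $a_t$ be $J_t$-attainable for $t=1,2,3$, and suppose
that any two of $a_1,a_2,a_3$ are equal or lie in different cells. Then
$s(a_1,a_2,a_3)$ is $J$-attainable for $J=J_1\cap(J_2\cup J_3)$.

\medskip
Let a reference be given. Use the three assumptions one after another, each
time applying the new push also to the tuples already found. Then apply $\pi_0$
to everything, and finally a normalizing push for $i$ and $\Omega_0$ having
$a_1,a_2,a_3$ among its representatives. We obtain an image $\alpha$ of the
given reference under a push, and tuples $\beta^1,\beta^2,\beta^3$, such that:
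\begin{itemize}
\item $\beta^t$ is $J_t$-good for $\alpha$;
\item $\beta^t_i(\omega)=a_t$ for $\omega\in\Omega_0$;
\item at each position and active coordinate, any two of the three values are
equal or lie in different cells.
\end{itemize}
Put $\tau=s(\beta^1,\beta^2,\beta^3)$, and let $j\in J$. Then $j\in J_1\cap J_t$
for $t=2$ or $t=3$. If $\omega$ is active, then $\beta^1_j(\omega)$ and
$\beta^t_j(\omega)$ belong to $C(\omega)$ and are equal or in different cells,
so $\tau_j(\omega)\in C(\omega)$. If $\omega$ is frozen, then both of them equal
$\alpha_j(\omega)$. Lemma~\ref{le:s}(1) then gives
$\tau_j(\omega)\in C(\omega)$ and
$g(\alpha_j(\omega),\tau_j(\omega))=\tau_j(\omega)$. Hence $\tau$ is $J$-good
for the reference $g(\alpha,\tau)$. Since $\tau_i$ has the value
$s(a_1,a_2,a_3)$ on $\Omega_0$, the claim is proved.

\medskip
Next we show that, for each position $j$, all elements are
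$\{j\}$-attainable. For any position $l$, $2$-reflexivity gives $\sigma\in R$
with $\sigma_i=\sigma_j=\rho_l$. By \eqref{eq:frozen} this tuple is
$\{j\}$-good for $\rho$, and its images under pushes show that
$\rho_l(\omega_0)$ is $\{j\}$-attainable. The $\{j\}$-attainable elements are
also closed under rule \eqref{eq:rule}. If $z$ lies in the cell of $a$ or of
$a'$, this holds because $s$ is conservative. Otherwise it follows from the
claim, since $z$ is $\emptyset$-attainable. So these elements include
$C(\omega_0)=A$.

Finally, let $a$ be $[r]$-attainable and let $a\to a'$ be an arc of $\Gamma(h)$
between different cells, so that $s(a,a',a')=a'$. We show by induction on $|J|$
that $a'$ is $J$-attainable. This is already known for $|J|\le1$. If $j,j'\in J$
are distinct, apply the claim to $a,a',a'$ with $J_1=[r]$,
$J_2=J\setminus\{j\}$ and $J_3=J\setminus\{j'\}$.

It follows that every element reachable from $\rho_i(\omega_0)$, in particular
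$b$, is $[r]$-attainable. An $[r]$-good tuple is confined, and a normalizing
push makes its value at position $i$ equal to $b$ on $\Omega_0$.
\end{proof}

Let $\varW$ be the variety generated by the proper subalgebras of $\algA$. Call
a tuple $\sigma\in(A^\Omega)^r$ \emph{proper} if
$\{\sigma_1(\omega),\dots,\sigma_r(\omega)\}\neq A$ for every $\omega$.

\begin{lemma}\label{le:proper}
Suppose that $\varW$ has $\CT(m)$, where $m\ge2$. If $\algQ\le\algA^\Omega$ and
$R\le\algQ^r$ is $(m+2)$-reflexive, then $R$ contains a proper tuple.
\end{lemma}

\begin{proof}
We first note that any $m$-reflexive subuniverse of a finite power of $\algQ$
admits $\rho$ and $Y$ satisfying \eqref{eq:frozen}. Take the tree and the term
$t$ given by Lemma~\ref{le:term} for $\varW$, and realize the tree in the
relation. Let $\rho$ be the result of applying $t$ to the edges, and let $Y$
consist of the values of the realization and the entries of $\rho$. At a frozen
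coordinate the realization takes values in a proper subalgebra of $\algA$, so
$\rho$ is constant there.

\medskip
CASE 1: $\Gamma(h)$ is not strongly connected. Let $Z$ be the union of the
strong components of $\Gamma(h)$ from which no arc leaves. Since $h$ is not
separating, $Z\neq A$. Choose $\rho$ and $Y$ for $R$. We transform $\rho$ by
steps $\sigma\mapsto h(\sigma,\zeta)$, where $\zeta\in R$ is confined. As $h$
is conservative, the tuple remains confined. Its value at $(i,\omega)$ remains
reachable from $\rho_i(\omega)$, and once it is in $Z$ it stays in $Z$.

Let $i$ be a position and $\omega_0$ a full coordinate, and let $U$ be the set
of elements reachable from $\rho_i(\omega_0)$. Every element of $U$ has a path
to $Z$ inside $U$. By repeated use of Observation~\ref{ob:path}, some word over
$U$, acting through $h$, maps $U$ into $Z$. By Lemma~\ref{le:confine}, each of
its letters is the value of a confined tuple at position $i$ on the whole kind
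of $\omega_0$. The corresponding steps move the values at position $i$ on this
kind into $Z$. We do this for each of the finitely many positions and full
kinds. The resulting tuple has its values in $Z$ at every full coordinate, and
in $C(\omega)\ne A$ at every other coordinate $\omega$. So it is proper.

\medskip
CASE 2: $\Gamma(h)$ is strongly connected. By Lemma~\ref{le:hold}, the
realizations of $T(r,2,1)$ in $R$ form an $m$-reflexive relation $R^+$. Choose
$\rho$ and $Y$ for $R^+$, and apply Lemma~\ref{le:confine} to $R^+$, with the
root as the position $i$. We get a finite set $F$ of confined realizations,
which we take to contain $\rho$, such that for every full $\omega$ and every
$b\in A$ some member of $F$ has a root value $y$ with $y(\omega)=b$.

Let $R_0\le R$ be generated by the images of the edges under the members of
$F$. At a coordinate $\omega$ that is not full, all tuples of $R_0$ have their
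values in $C(\omega)\neq A$. It is therefore enough to find a tuple in $R_0$
that is constant at every full coordinate. The entries of the tuples of $R_0$
generate a finite subalgebra of $\algQ$, on which the full coordinates induce
finitely many different maps to $A$. Let $\Omega_1$ be a finite set of full
coordinates representing these maps.

Consider the variables $(j,\omega)\in[r]\times\Omega_1$. Impose on them the
projection of $R_0$, as a single constraint, and the equalities between
$(j,\omega)$ and $(j',\omega)$ for all $j\neq j'$. Given a variable
$(j,\omega)$ and $b\in A$, choose a member of $F$ whose root value $y$ has
$y(\omega)=b$. The assignment $(j',\omega')\mapsto y(\omega')$ satisfies the
equalities. Its restriction to any two variables $(j',\omega')$ and
$(j'',\omega'')$ extends to a tuple of the projection of $R_0$, namely the one
given by the edge with $S=\{j',j''\}$. Hence the constraints are subdirect, and
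this assignment supplies the values required by (F5) along every closed path
at $(j,\omega)$. By (F5) there is a solution, and it lifts to the desired tuple
of $R_0$.
\end{proof}

\begin{lemma}\label{le:conservative}
If $\varW$ has $\CT(m)$, where $m\ge2$, then $\varV(\algA)$ has $\CT(2m+2)$.
\end{lemma}

\begin{proof}
The free algebras of $\varV(\algA)$ embed in powers of $\algA$. By
Lemma~\ref{le:term} we may therefore consider a $(2m+2)$-reflexive
$R\le\algQ^r$ with $\algQ\le\algA^\Omega$. Take $d$ and $t$ from
Lemma~\ref{le:term} for $\varW$. By Lemma~\ref{le:hold} the realizations of
$T(r,m,d)$ in $R$ form an $(m+2)$-reflexive relation, and by
Lemma~\ref{le:proper} one of them is proper. At each coordinate this
realization takes its values in a proper subalgebra of $\algA$. Applying $t$ to
its edges gives a tuple of $R$ that is constant at every coordinate.
\end{proof}

\section{Proof of Theorems \ref{the:main} and \ref{the:ct}}\label{sec:proof}

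Let $G=(G_I)$ be any family of subuniverses $G_I\le\algA^I$, indexed by the
subsets $I\subseteq X$ of size at most $K$. The \emph{rounds} of the
consistency algorithm are defined by $G^0=G$ and
\[
G^{t+1}_I=\{f\in G^t_I:\ f|_{I\cap J}\in\pr_{I\cap J}G^t_J
\text{ for all $J\subseteq X$ with }|J|\le K\}.
\]
All these sets are subuniverses.

In an $\omega$-saturated first-order structure, call a relation \emph{closed}
if it is an intersection of relations definable without parameters. By
saturation, projections of closed relations are closed. For a chain of nonempty
closed relations the intersection is nonempty, and its projection is the
intersection of the projections. This gives the following.

\begin{observation}\label{ob:limit}
Suppose that the sets $G_I$ are closed in an $\omega$-saturated expansion of
$\algA$, and that all the sets $G^t_I$ are nonempty. Then the sets
$\bigcap_t G^t_I$ are closed and form a $K$-system.
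\end{observation}

\begin{proof}[Proof of Theorem~\ref{the:ct}]
Let $H$ be a $K$-system on $X$ over a member $\algA$ of the variety. Having a
solution is a first-order property of $\algA$ expanded by the relations $H_I$,
so we may assume that this expansion is $\omega$-saturated. By Zorn's lemma,
$H$ contains a minimal $K$-system $D$ consisting of closed relations. We write
$D_x$ for $D_{\{x\}}$, and prove the following by induction on $n$.
\begin{quote}
If $J\subseteq X$, $|J|=n$ and $x\in J$, then every element of $D_x$ extends to
a solution of $D$ on $J$.
\end{quote}
For $n=|X|$ this proves the theorem. The statement is clear for $n\le K$. Let
$n>K$, and assume it for $n-1$.

Let $E_x$ be the set of elements of $D_x$ that extend to a solution of $D$ on
every $n$-element set containing $x$. It is a closed subuniverse. Put
$G_I=D_I\cap\prod_{x\in I}E_x$. We shall show that every $G^t_I$ is nonempty.
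Observation~\ref{ob:limit} and the minimality of $D$ then give $G=D$, which is
the statement for $n$.

Fix $t$ and a set $I_0\subseteq X$ of size at most $K$. We build a finite tree
of \emph{bags}, each of which is a copy of a subset of $X$. The root is a copy
of $I_0$. A bag of depth less than $t$ that is a copy of $I$ has one child for
each $J\subseteq X$ with $|J|\le K$. This child is a copy of $J$ that shares
the copy of $I\cap J$ with its parent and otherwise consists of new points. If
an assignment of values to the points puts every bag in $G$, then, by induction
on $t'$, it puts the bags of depth at most $t-t'$ in $G^{t'}$. So it suffices
to find such an assignment.

For each point $u$ of the tree, say a copy of $x$, and each $n$-element set
$J\subseteq X$ containing $x$, choose $z\in J\setminus\{x\}$. Attach to the
tree a copy of $J\setminus\{z\}$ in which $u$ is the copy of $x$ and the other
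points are new. We call this copy a \emph{block} $\beta$, and write
$J_\beta=J\setminus\{z\}$ and $z_\beta=z$. Let $\algQ$ be the algebra of those
assignments to all the points that put every bag in $D$ and make every block a
solution of $D$. It is a subalgebra of a power of $\algA$, so it belongs to the
variety. The bags form a tree, $D$ is a $K$-system, and each block has $n-1$
points and is attached at a single point. Hence, by the induction hypothesis,
\begin{equation}\label{eq:onto}
\text{each copy of a variable $v$ takes every value of $D_v$ in some member of
$Q$.}
\end{equation}
For $q\in Q$, let $q[\beta,v]$ be the value of $q$ at the copy of $v$ in
$\beta$.

We define a relation $R$ on $Q$. Its positions are the triples $(\beta,I,v)$,
where $\beta$ is a block, $I\subseteq J_\beta$, $|I|<K$ and $v\in I$. A tuple
$(q_{\beta,I,v})$ belongs to $R$ if for each block $\beta$ there is
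$c\in D_{z_\beta}$ such that, for every $I$, the map
\[
v\mapsto q_{\beta,I,v}[\beta,v]\quad(v\in I),\qquad z_\beta\mapsto c
\]
lies in $D_{I\cup\{z_\beta\}}$. Clearly $R$ is a subuniverse of a finite power
of $\algQ$.

To see that $R$ is $k$-reflexive, take $q\in Q$ and at most $k$ positions. For
a block $\beta$, let $S$ be the set of those $v$ for which some $(\beta,I,v)$
is among the chosen positions. Since $|S|\le k<K$, the member
$v\mapsto q[\beta,v]$ of $D_S$ extends to a member of $D_{S\cup\{z_\beta\}}$.
For each $I$, the restriction of this extension to $(I\cap S)\cup\{z_\beta\}$
extends in turn to some $f_I\in D_{I\cup\{z_\beta\}}$. Put $q_{\beta,I,v}=q$ if
$v\in S$. Otherwise use \eqref{eq:onto} to choose $q_{\beta,I,v}$ with
$q_{\beta,I,v}[\beta,v]=f_I(v)$. This gives a tuple of $R$ that has $q$ at all
the chosen positions.

By $\CT(k)$, the relation $R$ contains a constant tuple, with entry $q$ say.
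Under $q$ every block $\beta$ extends to a solution of $D$ on
$J_\beta\cup\{z_\beta\}$. Thus $q$ gives each copy of $x$ in the tree a value
in $E_x$, and so it puts every bag in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Theorem~\ref{the:ct}, (3) implies (1).

Assume (1), and let $\algB$ be the product of the generating algebras, so that
$\varV=\varV(\algB)$. By (F1), $\varV$ omits types $\mathbf 1$ and
$\mathbf 2$. If it admitted type $\mathbf 5$, then by (F2) it would have a
subvariety term equivalent to the variety of semilattices. It would then
contain an algebra term equivalent to $(\mathbb Q;\min)$. This algebra
preserves the relation in (F3), contrary to (1). Hence (2) holds.

Assume (2). By Lemma~\ref{le:product}, a join of finitely many varieties with
constant tuple properties again has one. So it is enough to show that
$\varV(\algB)$ has $\CT(k)$ for some $k$ whenever $\algB$ is a section of one
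of the generating algebras. We use induction on $|B|$, the case $|B|=1$ being
trivial.

If $\algB$ is not simple, take a congruence different from the trivial ones.
The induction hypothesis applies to the quotient and to each class, and
Lemma~\ref{le:product} gives the result. If $\algB$ has a $(k+1)$-ary
near-unanimity term, then $\varV(\algB)$ has $\CT(k)$ by (F4). Otherwise
$\algB$ is conservative. By the induction hypothesis and
Lemma~\ref{le:product}, the variety generated by its proper subalgebras has
$\CT(m)$ for some $m\ge2$, and Lemma~\ref{le:conservative} applies. This
proves~(3).
\end{proof}

\begin{corollary}\label{cor:rounds}
Let $\varV$ have $\CT(k)$, and let $K>k$. For every finite set $X$ there is a
number $N$ with the following property. If $\algA\in\varV$, if $G=(G_I)$ is a
family of subuniverses as above, and if all the sets $G^N_I$ are nonempty, then
some $f\in A^X$ satisfies $f|_I\in G_I$ for all $I$.
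\end{corollary}

\begin{proof}
The sets $G^t_I$ are first-order definable from $G$. If there were no such $N$,
the compactness theorem would give an $\omega$-saturated pair $(\algA,G)$, with
$\algA\in\varV$, in which all the sets $G^t_I$ are nonempty and no such $f$
exists. This contradicts Observation~\ref{ob:limit} and Theorem~\ref{the:ct}.
\end{proof}

\end{document}
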